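# Rotating black holes and modified gravity theories for Barrow entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Barrow hypothesis replaces the area law by $S=\frac14A^{1+\Delta/2}$. Actions with a prescribed entropy are known for static black holes, but the corresponding problem for rotating ones has remained open. We solve it by proving a converse to Wald's theorem. Consider a family of black holes that is Kerr at large distance and whose parameters can be read off from the local curvature. We show that it solves the vacuum equations of a local covariant Lagrangian, equal to Einstein's at large distance, with Wald entropy $S$ if and only if $dM=T\,dS+\boldsymbol\Omega\cdot d\mathbf J$. For every constant or running $\Delta$ for which the entropy increases with the area, we obtain a purely metric theory with exact black holes of all masses and all subextremal spins. Their Wald entropy is exactly Barrow's, and $M$ and $\mathbf J$ are their ADM charges. No expansion in $\Delta$ or in the spin is made.

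## 1 Introduction

Black hole entropy carries information about the gravitational action. In general relativity it is a quarter of the horizon area. In a general covariant theory it is a Noether charge, and it satisfies the first law as a consequence of the field equations [1,2]. It is natural to ask whether this reasoning can be reversed, so that a proposed entropy leads to a theory.

Barrow [3] suggested that a fractal horizon has entropy
$$
S=\tfrac14A^{1+\Delta/2},\qquad 0\le\Delta\le1, \tag{1.1}
$$
in Planck units. Di Gennaro, Xu and Ong [4] inserted (1.1) into Jacobson's argument [5] and found general relativity with a rescaled cosmological constant. Anand and Campos Delgado [6] then allowed $\Delta=\Delta(r)$ and proposed modified field equations to second order in a small parameter. They solved these on the equatorial plane of a static black hole, in terms of a function that had to be fitted to other models.

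Later work has related generalized entropies to an area-dependent Newton constant [7], to effective matter [8] and to $f(R)$ Lagrangians [9]. Ong [10] compares several prescriptions and asks how much geometry the entropy determines. The result closest to ours is due to Borissova [11,12], building on non-polynomial gravities [13,14]. She shows that a static black hole with $g_{tt}g_{rr}=-1$ and invertible dependence on its mass solves a purely metric theory whose Wald entropy obeys the first law. Her construction uses a reduction to two dimensions. Related theories cover other geometries with four Killing vectors [15], but Kerr has only two.

Rotation also brings an obstruction, since $(dM-\Omega\,dJ)/T$ need not be exact. Its exactness has been imposed as a consistency condition on Kerr-like metrics [16,17]. Qin and Ong [18] found that it fails for one prescription based on generalized entropy and holds for another. The latter is defined only near the horizon, and they leave the status of the conserved charges open.

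In this paper we prove that the first law is the only obstruction (Theorem 1). We then construct rotating black holes and an action for any smooth increasing entropy $S(A)$ (Theorem 2). To our knowledge both results are new. Besides the formalism of [1,2], we borrow two ideas. One is to locate a metric within a family through its curvature, as in the Cartan–Karlhede method and its applications to Kerr [19,20]. The other is to build gauge-invariant operators from a splitting of the Killing equation, as in [21].

The paper is organized as follows. Section 2 explains why we start from the first law. Section 3 constructs the action. Section 4 applies the construction to Barrow entropy, and Section 5 contains our conclusions.

## 2 Why do we need the global first law?

In [6] the Barrow factor multiplies both the heat flux and the change of area. The resulting relation is
$$
\Big(1+\frac\Delta2\Big)A^{\Delta/2}\Big(T_{\mu\nu}-\frac{R_{\mu\nu}}{8\pi}\Big)=\mathfrak f\,g_{\mu\nu}. \tag{2.1}
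$$
The prefactor never vanishes, so (2.1) says that $8\pi T_{\mu\nu}-R_{\mu\nu}=u\,g_{\mu\nu}$ for some function $u$. Conservation of $T_{\mu\nu}$ and the Bianchi identity give $u=-R/2+\Lambda$ with constant $\Lambda$. Hence
$$
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu} \tag{2.2}
$$
exactly, for every $\Delta(r)$. The corrected metrics of [6] arise from a singular limit, in which one divides by a vanishing Ricci scalar. They do not solve (2.1) in vacuum. A different route to the modified theories sought there is therefore needed.

The total area in (1.1) belongs to a closed horizon, and a local Rindler horizon has no such area [10]. We accordingly impose the Clausius relation on the black holes themselves:
$$
T\,dS=dM-\boldsymbol\Omega\cdot d\mathbf J. \tag{2.3}
$$
Here $T$ and $\boldsymbol\Omega$ are read off from the horizon, and $M$ and $\mathbf J$ from infinity.

## 3 Modified Einstein equations from the first law

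### 3.1 Black hole families

We work on the Kruskal manifold
$$
\mathcal K=\{(U,V,n)\in\mathbb R^2\times S^2:\ UV<1\},\qquad s=-UV,\qquad b=V\partial_V-U\partial_U .
$$
The boost $b$ vanishes on the sphere $\mathcal B=\{U=V=0\}$. The group $\Gamma=O(1,1)\times O(3)$ acts on $\mathcal K$, preserving $UV$. We denote its Lie algebra by $\mathfrak g$.

A *black hole family* is a smooth family of Lorentzian metrics $g_\lambda$ on $\mathcal K$, with $\lambda$ in a manifold $\mathcal P$, that has two properties.

**(a)** $\Gamma$ acts on $\mathcal P$, with $SO(1,1)$ acting trivially, and $\gamma^*g_{\gamma\lambda}=g_\lambda$. Thus $b$ generates a bifurcate Killing horizon, and the family contains the rotated and reflected copies of its members.

**(b)** For a smooth invariant function $s_1(\lambda)>0$, the region $s>s_1$, $V>0$ is isometric, smoothly in $\lambda$, to a neighbourhood of infinity in Kerr with mass $M$ and angular momentum $\mathbf J$. There $b=\kappa^{-1}(\partial_t+\Omega\,\partial_\varphi)$ with $\kappa>0$, where $\varphi$ is the angle about the vector $\boldsymbol\Omega$.

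We put $T=\kappa/2\pi$. We call $s>s_1$ the *far zone*, and allow $s_1$ to be increased finitely many times.

Let $\mathcal F$ be the manifold of triples $(\lambda,p,e)$, where $e$ is a $g_\lambda$-orthonormal frame at $p$. The group $\Gamma$ acts freely and properly on the frames of $\mathcal K$, so $\mathcal F/\Gamma$ is a manifold.

The *$k$-jet* of a metric at a frame is its Taylor polynomial of degree $k$ in the associated normal coordinates. Equivalently, it is the list of components of $\mathrm{Riem},\dots,\nabla^{k-2}\mathrm{Riem}$. A local covariant Lagrangian is a smooth Lorentz-invariant function on an open set of jets.

We call the family *recognizable at order $k\ge2$* if the following holds.

**(c)** There is a smooth Lorentz-equivariant map $\mathcal R$, from an invariant open set of $k$-jets to $\mathcal F/\Gamma$, that sends the jet of $g_\lambda$ at $(p,e)$ to the class of $(\lambda,p,e)$.

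In words, the local curvature tells us which black hole we are near and where we are, up to symmetries. We will verify (c) by explicit formulas in Section 4.

**Theorem 1.** *Let $g_\lambda$ be a black hole family, recognizable at order $k$, and let $S$ be a smooth $\Gamma$-invariant function on $\mathcal P$. The following are equivalent.*

1. *The first law (2.3) holds on $\mathcal P$.*
2. *There is a local covariant Lagrangian $L$, equal to $R/16\pi$ near the jets of the far zone, such that every $g_\lambda$ solves its vacuum equations and has Wald entropy $S(\lambda)$.*

*The Lagrangian can be chosen to depend only on the $(k+1)$-jet.*

### 3.2 Two preliminary facts

Let $L$ be a local covariant Lagrangian, defined near the jets of the family and equal to $R/16\pi$ near those of the far zone. We do not yet assume that the family solves its equations. Write $\mathbf L=L\boldsymbol\epsilon$ and
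$$
\delta\mathbf L=E^{\mu\nu}\delta g_{\mu\nu}\,\boldsymbol\epsilon+d\boldsymbol\theta(\delta g),
$$
and let $\mathbf Q_b$ be the Noether charge of $b$. We use the following results of [1,2].

- The identity $\nabla_\mu E^{\mu\nu}=0$ holds for every metric.
- On a solution with Killing field $b$, one has $d\mathbf Q_b=-\iota_b\mathbf L$. The Wald entropy is $2\pi\oint_{\mathcal B}\mathbf Q_b$.
- For a variation along the family, any sphere in the far zone gives $\oint(\delta\mathbf Q_b-\iota_b\boldsymbol\theta)=(\delta M-\boldsymbol\Omega\cdot\delta\mathbf J)/\kappa$. This is the charge formula of general relativity, which is insensitive to pure gauge terms in $\delta g$.

Let $\mathcal C$ be the part of the slice $U=-V$, $V\ge0$ between $\mathcal B$ and a far sphere $\mathcal C_\infty$. Define the invariant function
$$
S_L(\lambda)=2\pi\oint_{\mathcal C_\infty}\mathbf Q_b+2\pi\int_{\mathcal C}\iota_b\mathbf L . \tag{3.1}
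$$
By Stokes' theorem, $S_L$ is the Wald entropy whenever $g_\lambda$ is a solution.

Variations along the family are boost invariant, so $\iota_bd\boldsymbol\theta=-d\iota_b\boldsymbol\theta$. Since $b=0$ on $\mathcal B$, contracting $\delta\mathbf L$ with $b$ and integrating over $\mathcal C$ gives our first fact:
$$
2\pi\int_{\mathcal C}\iota_b\big(E^{\mu\nu}\delta g_{\mu\nu}\,\boldsymbol\epsilon\big)=\delta S_L-\frac{\delta M-\boldsymbol\Omega\cdot\delta\mathbf J}{T}. \tag{3.2}
$$
Setting $E=0$ gives the implication 2 ⇒ 1, which is Wald's theorem.

The second fact concerns primitives of invariant forms.

**Lemma.** *Let $\alpha$ be a closed $SO(1,1)$-invariant form on $\mathcal K$, of degree 3 or 4, that vanishes in the far zone. In degree 4 assume also that $\int_{\mathcal C}\iota_b\alpha=0$. Then $\alpha=d\beta$, where $\beta$ is $SO(1,1)$-invariant and vanishes in the far zone after $s_1$ is increased. The form $\beta$ can be chosen linear in $\alpha$ and smooth in parameters.*

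*Proof.* The contraction $(U,V)\mapsto(\tau U,\tau V)$, $0\le\tau\le1$, commutes with $SO(1,1)$ and retracts $\mathcal K$ onto the two-dimensional $\mathcal B$. Its homotopy operator gives a smooth invariant primitive $\beta_0$ of $\alpha$, which is closed in the far zone.

In the far component $V>0$ use coordinates $(\eta,s,n)$ with $b=\partial_\eta$. Integration along $s$ from $s=2s_1$ gives
$$
\beta_0=d\beta_1+d\eta\wedge\beta'+\beta'',
$$
where $\beta_1$ is invariant and $\beta',\beta''$ are closed forms on $S^2$.

If $\alpha$ has degree 4, then $\beta''=0$ and $\oint\beta'=\oint\iota_b\beta_0=-\int_{\mathcal C}\iota_b\alpha=0$. So $\beta'$ is exact.

If $\alpha$ has degree 3, then $\beta'$ is a closed one-form on $S^2$, hence exact. The two-form $\beta''$ is exact up to a constant multiple of the round area form. That form is smooth, closed and invariant on all of $\mathcal K$, and we subtract this multiple from $\beta_0$.

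In both cases we now have $\beta_0=d\beta_2$ in this component, with $\beta_2$ invariant. We use the Green operator of $S^2$ to fix the primitives on the sphere, and extend $\beta_2$ to the other component by $(U,V)\mapsto(-U,-V)$. Take $\beta=\beta_0-d(\chi\beta_2)$, where $\chi(s/s_1)$ vanishes for $s<\frac32s_1$ and equals one for $s>2s_1$. ∎

### 3.3 Construction of the action

We now prove 1 ⇒ 2. The first step is to compare an arbitrary metric with the family.

**Step 1: the best fit.** Let $g$ be a metric whose jet at a frame $(q,e)$ lies in the domain of $\mathcal R$. Choose a representative $(\lambda,p,e')$ of its image. Let $f$ be the local diffeomorphism identifying the normal coordinates of $g$ at $(q,e)$ with those of $g_\lambda$ at $(p,e')$.

We call $(\lambda,f)$ the *best fit* at $q$. By equivariance it does not depend on $e$. It is unique up to $(\lambda,f)\mapsto(\gamma\lambda,\gamma\circ f)$. If $g=f_0^*g_{\lambda_0}$ near $q$, the best fit is $(\lambda_0,f_0)$.

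Consequently any $\Gamma$-invariant function on $\mathcal P\times\mathcal K$, evaluated at $(\lambda,f(q))$, is a local covariant scalar. Let $\ell[g]$ be the scalar obtained from $\ell_0(\lambda)\chi_0(s/s_1)$, where $\chi_0\ge0$ is a nonzero bump function supported in $(0,1)$. Put
$$
L_0=\frac R{16\pi}+\ell .
$$
The function $S_{L_0}$ is affine in $\ell_0$ with nonzero coefficient. We choose $\ell_0$ so that $S_{L_0}=S$.

From now on $E^{\mu\nu}$ is the Euler–Lagrange tensor of $L_0$, evaluated on $g_\lambda$. It vanishes in the far zone. By (3.2) and the first law,
$$
\int_{\mathcal C}\iota_b\big(E^{\mu\nu}\partial_{\dot\lambda}g_{\mu\nu}\,\boldsymbol\epsilon\big)=0\qquad\text{for all }\dot\lambda\in T_\lambda\mathcal P. \tag{3.3}
$$
It remains to cancel $E^{\mu\nu}$ by a term that vanishes on the family.

**Step 2: two potentials.** By (3.3) and the Lemma there is a vector field $W^\mu(\dot\lambda)$, linear in $\dot\lambda$ and zero in the far zone, with
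$$
\nabla_\mu W^\mu(\dot\lambda)=E^{\mu\nu}\partial_{\dot\lambda}g_{\mu\nu}. \tag{3.4}
$$
Averaging over the compact group $\Gamma/SO(1,1)$ makes $W$ equivariant. For a vector field $\zeta$ on $\mathcal K$ define
$$
h(\zeta,\dot\lambda)=\mathcal L_\zeta g_\lambda+\partial_{\dot\lambda}g_\lambda,\qquad I^\mu(\zeta,\dot\lambda)=2E^{\mu\nu}\zeta_\nu+W^\mu(\dot\lambda).
$$
Since $E$ is conserved,
$$
\nabla_\mu I^\mu(\zeta,\dot\lambda)=E^{\mu\nu}h_{\mu\nu}(\zeta,\dot\lambda). \tag{3.5}
$$

Each $\xi\in\mathfrak g$ generates a pair $(\zeta_\xi,\dot\lambda_\xi)$, and $h(\zeta_\xi,\dot\lambda_\xi)=0$ by (a). The corresponding current $I$ is therefore conserved. It is also $SO(1,1)$-invariant and zero in the far zone. The Lemma in degree 3, followed by averaging, gives an antisymmetric tensor $B^{\mu\nu}(\xi)$ with
$$
\nabla_\nu B^{\mu\nu}(\xi)=I^\mu(\zeta_\xi,\dot\lambda_\xi). \tag{3.6}
$$
It is linear in $\xi$, equivariant, and zero in the far zone.

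To any vector field $\zeta$, with component $\zeta^S$ along the unit sphere, we associate the $\mathfrak g$-valued function
$$
c(\zeta)=\Big(\tfrac12(\partial_V\zeta^V-\partial_U\zeta^U),\ \ n\times\zeta^S+\tfrac12(\operatorname{curl}\zeta^S)\,n\Big)\in\mathbb R\oplus\mathbb R^3 .
$$
This assignment is equivariant and satisfies $c(\zeta_\xi)=\xi$. The improved current
$$
\hat I^\mu(\zeta,\dot\lambda)=I^\mu(\zeta,\dot\lambda)-\nabla_\nu\big[B^{\mu\nu}(c(\zeta))\big] \tag{3.7}
$$
still obeys (3.5), because $B$ is antisymmetric. It depends on two derivatives of $\zeta$, and by (3.6) it vanishes on all pairs $(\zeta_\xi,\dot\lambda_\xi)$.

**Step 3: a gauge-invariant operator.** Let $h$ be an arbitrary perturbation of $g_\lambda$, with no symmetry assumed. Choose the best fit of $g_\lambda+\varepsilon h$ at $q$ smoothly in $\varepsilon$, starting from $(\lambda,\mathrm{id})$. Its derivative at $\varepsilon=0$ is a pair $(\zeta_q,\dot\lambda_q)$, where $\zeta_q$ is a vector field near $q$.

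This pair is determined up to adding some $(\zeta_\xi,\dot\lambda_\xi)$. Modulo this freedom, $\dot\lambda_q$ and the 2-jet of $\zeta_q$ at $q$ depend linearly on the $k$-jet of $h$. Hence
$$
Y^\mu(h)\big|_q=\hat I^\mu(\zeta_q,\dot\lambda_q)\big|_q
$$
defines a smooth, equivariant, linear differential operator of order at most $k$. Put
$$
\mathcal D_\lambda(h)=\nabla_\mu Y^\mu(h)-E^{\mu\nu}h_{\mu\nu}. \tag{3.8}
$$

Suppose that $h=h(\zeta,\dot\lambda)$ on an open set. To first order, $g_\lambda+\varepsilon h$ is then a pullback of a member of the family. So $(\zeta_q,\dot\lambda_q)=(\zeta,\dot\lambda)$ modulo $\mathfrak g$ at every point of that set, and $Y(h)=\hat I(\zeta,\dot\lambda)$. Equation (3.5) gives
$$
\mathcal D_\lambda\big(h(\zeta,\dot\lambda)\big)=0 . \tag{3.9}
$$

**Step 4: the Lagrangian.** For a metric $g$ with best fit $(\lambda,f)$ at $q$, define
$$
L_1[g](q)=\mathcal D_\lambda\big(f_*g-g_\lambda\big)\big|_{f(q)},\qquad L=\frac R{16\pi}+\ell+L_1. \tag{3.10}
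$$
Equivariance of $\mathcal D$ makes $L_1$ independent of the representative of the best fit. In normal coordinates at $f(q)$, the metric $f_*g$ has the components that $g$ has in its own normal coordinates at $q$. Thus $L_1$ is a smooth invariant function of the $(k+1)$-jet of $g$. It vanishes on the family, and it vanishes identically near the jets of the far zone.

For $g=g_\lambda+\varepsilon h$, the argument of $\mathcal D$ in (3.10) is $\varepsilon\,[h-h(\zeta_q,\dot\lambda_q)]+O(\varepsilon^2)$. By (3.9),
$$
\delta(L_1\boldsymbol\epsilon)=\mathcal D_\lambda(h)\,\boldsymbol\epsilon=\big(-E^{\mu\nu}h_{\mu\nu}+\nabla_\mu Y^\mu(h)\big)\boldsymbol\epsilon .
$$
The Euler–Lagrange tensor of $L_1$ on the family is therefore $-E^{\mu\nu}$. Every $g_\lambda$ solves all components of the field equations of $L$, everywhere on $\mathcal K$.

Finally, $L_1$ changes neither term of (3.1). The Wald entropy is $S_L=S_{L_0}=S$, which proves Theorem 1. ∎

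## 4 Barrow corrections to the Kerr metric

Let $S(A)$ be smooth on $(0,\infty)$, with $S'>0$. We use the Carter–Gürses–Gürsey form [22,23]
$$
ds^2=-\frac X\Sigma\,\alpha^2+\frac\Sigma X\,dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}\Sigma\,(\sigma\,d\varphi-a\,dt)^2, \tag{4.1}
$$
where $X=X(r)$ and
$$
\alpha=dt-a\sin^2\theta\,d\varphi,\qquad y=a\cos\theta,\qquad\Sigma=r^2+y^2,\qquad\sigma=r^2+a^2 .
$$
Kerr corresponds to $X_K=r^2-2Mr+a^2$, with outer root $r_+$. We will change the slope of this function at $r_+$.

Fix a smooth function $\psi(z)$, supported in $(-1,1)$, with $|\psi|\le1$, $\psi(0)=0$ and $\psi'(0)=1$. Let $H_\tau$ be the flow of $\psi(z)\partial_z$. It is an increasing diffeomorphism, equal to the identity for $|z|\ge1$, with $H_\tau(0)=0$ and $H_\tau'(0)=e^\tau$.

For $x>0$ put $\tau(x)=-\ln(4S'(x))$. Choose a smooth width $w(x)>0$ such that
$$
w<\frac x{32\pi},\qquad |w'|\max_{|z|\le1}\big|H_\tau(z)-zH'_\tau(z)\big|+w\,|\tau'|<\frac1{8\pi}. \tag{4.2}
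$$
A locally finite sum of bump functions with small positive coefficients will do, and $w$ can be made as small as we like. We define
$$
X(r)=w(x)\,H_{\tau(x)}\!\left(\frac{X_K(r)}{w(x)}\right),\qquad x=4\pi(r^2+a^2). \tag{4.3}
$$

**Theorem 2.** *There is a local covariant Lagrangian $L$, depending on the Riemann tensor and its first three covariant derivatives, with the following property. For all $M>a\ge0$, the metric (4.1), (4.3), extended through its horizon to $r>M$, is an exact vacuum solution. It is Kerr for $r\ge8M/3$ and has ADM charges $M$ and $J=Ma$. Its horizon has*
$$
A=4\pi(r_+^2+a^2),\qquad\Omega=\frac{4\pi a}A,\qquad T=\frac{r_+-M}{2A\,S'(A)},\qquad S_{\rm Wald}=S(A). \tag{4.4}
$$
*For any compact set of parameters, $L$ can also be chosen smooth on all jets and equal to $R/16\pi$ near flat space. The black holes with those parameters then remain solutions, with the same entropy, on their exterior and a neighbourhood of their horizon.*

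We prove this by checking the hypotheses of Theorem 1.

### 4.1 The first law

The functions $X$ and $X_K$ have the same sign, and they agree outside the layer $|X_K|<w$. For $r>M>a$ we have $w<\sigma/8<r^2/4$, whereas $X_K\ge r^2/4$ for $r\ge8M/3$. So the metric is Kerr in that range.

At the horizon, $X'(r_+)=X_K'(r_+)/(4S'(A))$. The area and the angular velocity are those of Kerr. The surface gravity is $\kappa=X'(r_+)/2\sigma_+$, where a subscript $+$ denotes evaluation at $r_+$. This gives the temperature in (4.4), namely $T=T_K/(4S'(A))$. The first law of Kerr now yields
$$
dM-\Omega\,dJ=\tfrac14T_K\,dA=T\,dS .
$$

### 4.2 Regularity

Take $\mathcal P=\{(M,\mathbf a):|\mathbf a|<M\}$, where $\mathbf a$ is an axial vector that is odd under time reversal. This choice includes Schwarzschild as an interior point.

Define $s(r)$ by $s'/s=2\kappa\sigma/X$ and $s(M)=-1$, continued smoothly through its simple zero at $r_+$. It is a diffeomorphism from $(M,\infty)$ to $(-1,\infty)$. Put
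$$
UV=-s(r),\qquad 2\kappa\,dt=\frac{dV}V-\frac{dU}U .
$$
Let $n\in S^2$ have polar angles $(\theta,\varphi-\Omega t)$ about $\mathbf a$. Then $y=\mathbf a\cdot n$ and $\alpha=(\Sigma_+/\sigma_+)dt-\omega$, where $\omega=(\mathbf a\times n)\cdot dn$.

With $\vartheta_\pm=\Sigma\,dr/X\pm\alpha$ and $q=(r^2-r_+^2)/\sigma_+$, the metric becomes
$$
ds^2=\frac{X}{\Sigma\,UV}(V\vartheta_+)(U\vartheta_-)+\Sigma\,dn^2+\frac{(\sigma+\Sigma)\omega^2+2\sigma q\,\omega\,dt+(a^2-y^2)q^2dt^2}\Sigma . \tag{4.5}
$$
Moreover,
$$
V\vartheta_+=\frac{\Sigma\,dV}{\kappa\sigma}+V\tilde\omega,\qquad U\vartheta_-=\frac{\Sigma\,dU}{\kappa\sigma}-U\tilde\omega,\qquad\tilde\omega=\Big(\frac{\Sigma_+}{\sigma_+}-\frac\Sigma\sigma\Big)dt-\omega .
$$
Every function multiplying $dt$ here vanishes at $r_+$, and $UV\,dt$ is smooth. Also $X/UV$ is smooth and nonzero. Hence (4.5) is smooth on $\mathcal P\times\mathcal K$. It is nondegenerate because its volume form is a nonvanishing multiple of $dU\wedge dV\wedge\mathrm{vol}_{S^2}$. Properties (a) and (b) can be read off from (4.5).

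### 4.3 Recognizing the black hole from its curvature

Let $P$ project onto the timelike plane spanned by $\vartheta_\pm$, and let $\Pi=1-P$. Put $F=r^2+a^2-X$ and $\rho=r+iy$.

We use the standard curvature of (4.1) [22,23,24]. In a null frame adapted to $P$, the only Weyl scalar is $\Psi_2$, and $G^\mu{}_\nu=p_1P^\mu{}_\nu+p_2\Pi^\mu{}_\nu$. Up to complex conjugation of $\Psi_2$,
$$
\Psi_2=-\frac{\rho^2F''-6\rho F'+12F}{12\rho^2\Sigma},\qquad p_1=-\frac{rF'-F}{\Sigma^2},\qquad p_2=-p_1-\frac{F''}{2\Sigma}. \tag{4.6}
$$

**Nondegeneracy.** We claim that $\Psi_2$ and $p_2-p_1$ never vanish together. If they did, we would have
$$
\Sigma F''=4(rF'-F),\qquad\rho^2F''-6\rho F'+12F=0 .
$$
For $y\neq0$, the second equation holds for both $\rho$ and $\bar\rho$, so $\Sigma F''=12F$. For $y=0$ we eliminate $F''$ directly. In both cases $rF'=4F$.

However,
$$
4F-rF'=2r^2+4a^2-4X+rX' .
$$
Outside the layer this equals $6Mr>0$. Inside the layer $4X<r^2$, and with $z=X_K/w$,
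$$
X'=H_\tau'X_K'+8\pi r\big[w'(H_\tau-zH'_\tau)+w\tau'\psi(H_\tau)\big]>-r,
$$
by (4.2) and $X_K'>0$. So $4F-rF'>0$ throughout $r>M$, which proves the claim.

We now construct $\mathcal R$ in four stages. Each stage makes sense for an arbitrary metric whose jet is close to one of the family.

**(i) The plane $P$.** Let $\Phi_{\mu\nu}$ be the traceless Ricci tensor. Let $\mathsf T_{\mu\nu\rho\sigma}$ be the Bel–Robinson tensor, normalized as the Weyl spinor times its conjugate. Consider the operator
$$
\mathcal O=\mathsf T+\Phi\otimes\Phi
$$
on traceless symmetric tensors.

On the family, the Weyl spinor acts on symmetric two-spinors with eigenvalues $-2\Psi_2,\Psi_2,\Psi_2$, and $\Phi=\frac12(p_2-p_1)(\Pi-P)$. Hence $\Pi-P$ is an eigenvector of $\mathcal O$ with eigenvalue $4|\Psi_2|^2+(p_2-p_1)^2>0$. The other eigenvalues are $-2|\Psi_2|^2$ and $|\Psi_2|^2$. The first eigenvalue is thus simple and strictly dominant.

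For nearby jets, the dominant eigenvector is smooth up to scale. Suitably normalized, it is a symmetric tensor with two eigenvalues near $1$ and two near $-1$. Its two spectral subspaces are orthogonal, and we define $P$ as the projector onto the timelike one.

**(ii) The form $d\rho/\rho$.** Let $\epsilon_P$ and $\epsilon_\Pi$ be the area forms of the two planes, and put $\mathcal N=\epsilon_P-i\epsilon_\Pi$. This two-form is nondegenerate, so
$$
d\mathcal N=2\,\varpi\wedge\mathcal N
$$
defines a complex one-form $\varpi$. Reversing the spacetime orientation conjugates $\varpi$.

For (4.1), with any $X$, direct differentiation gives $\rho^{-2}\mathcal N=d(\alpha/\rho+i\cos\theta\,d\varphi)$. Therefore $\varpi=d\rho/\rho$ on the family.

**(iii) The function $\rho$.** Define $z_P=\nabla\cdot(P\varpi)+(P\varpi)^2$, and define $z_\Pi$ in the same way. On the family $(dr)^2=X/\Sigma$ and $(dy)^2=(a^2-y^2)/\Sigma$, and the volume density in these coordinates is proportional to $\Sigma$. It follows that
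$$
z_P=\frac{X'}{\Sigma\rho},\qquad z_\Pi=-\frac{2iy}{\Sigma\rho}=\frac1{\rho^2}-\frac1\Sigma,\qquad(P-\Pi)^{\mu\nu}\varpi_\mu\bar\varpi_\nu=\frac{X-a^2+y^2}{\Sigma^2}.
$$
Combining these with $p_1=-(r^2-a^2+X-rX')/\Sigma^2$, we find
$$
\frac1{\rho^2}=z_\Pi-\tfrac12P^{\mu\nu}G_{\mu\nu}+\operatorname{Re}(z_P-z_\Pi)-(P-\Pi)^{\mu\nu}\varpi_\mu\bar\varpi_\nu . \tag{4.7}
$$
The right side depends only on the 4-jet of the metric. Its real part is positive on the family, because $|y|<r$. We take (4.7), with $\operatorname{Re}\rho>0$, as the definition of $\rho=r+iy$ for nearby jets.

**(iv) The parameters and the position.** Put $u=\operatorname{Re}(\rho P\varpi)$ and $v=\operatorname{Im}(\rho\Pi\varpi)$. On the family these equal $dr$ and $dy$. With $\Sigma=r^2+y^2$, define
$$
a^2=y^2+\Sigma\,v^2,\qquad X=\Sigma\,u^2,\qquad M=\frac{r^2+a^2-w\,H_{-\tau}(X/w)}{2r}, \tag{4.8}
$$
where $w$ and $\tau$ are evaluated at $4\pi(r^2+a^2)$. We restrict to the open set where $a<M<r$.

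On the family, the normalized null forms $V\vartheta_+$ and $U\vartheta_-$ identify the plane $P$ isometrically with $\mathbb R^{1,1}$. The plane $\Pi$ consists of the vectors $\zeta+(\kappa\sigma_+/\Sigma_+)\,\omega(\zeta)\,b$ with $\zeta\in T_nS^2$. The isometric factor in the polar decomposition of this map identifies $\Pi$ with $T_nS^2$. Both identifications are smooth and $\Gamma$-equivariant.

Since $dr=X(\vartheta_++\vartheta_-)/2\Sigma$, the null components of $u$ are $U$ and $V$ times a nonzero smooth function of $(M,a^2,r,y^2)$. Also $v=\Sigma^{-1/2}(\mathbf a-y\,n)$.

Now take an arbitrary nearby jet, and choose an orthonormal frame adapted to $P$ and $\Pi$. Match it to the standard frame of $\mathbb R^{1,1}\oplus T_nS^2$, with $n$ at the north pole. Then $u$ determines $(U,V)$, the pair $(y,v)$ determines $\mathbf a$, and (4.8) gives $M$. We have obtained a point of $\mathcal F$.

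Another adapted frame differs by an element of $O(1,1)\times O(2)$, and changes this point by the corresponding element of $\Gamma$. The class in $\mathcal F/\Gamma$ is therefore well defined, smooth and Lorentz equivariant. It is the correct class on the family, because $\Gamma$ acts simply transitively on the pairs formed by $n$ and an adapted frame.

This proves (c) with $k=4$. Theorem 1 now gives all assertions of Theorem 2 except the last.

### 4.4 Extension to all metrics

Each of the stages above is defined where finitely many invariant scalars, already available from the earlier stages, lie in an open set. In order, these scalars are:

- the coefficients of the characteristic polynomial of $\mathcal O$;
- the sign-independent trace invariants of its normalized dominant eigenvector;
- $\operatorname{Re}\rho^{-2}$;
- $(r,a^2,M)$.

Restrict the parameters to a compact set, and consider the region between $UV=\frac12$ and the far zone. There these scalars range over compact subsets of their open sets.

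Multiply $\ell+L_1$ successively by compactly supported cutoffs in these scalars, equal to one near those subsets. The product extends by zero to a smooth invariant function of all jets. It is unchanged near the chosen black holes on $UV<\frac12$. It vanishes whenever all eigenvalues of $\mathcal O$ are sufficiently small, and in particular near flat space. This completes the proof of Theorem 2. ∎

### Case I: constant exponent

For every constant $\Delta\in[0,1]$, the entropy (1.1) satisfies the hypothesis of Theorem 2, and
$$
T=\frac{T_K}{(1+\Delta/2)\,A^{\Delta/2}} .
$$
It was argued in [6] that a constant exponent amounts to a redefinition of the mass. Here $M$ is the ADM mass, and the temperature differs from that of Kerr with the same charges. A constant exponent can therefore define a theory different from general relativity.

For a compact range of parameters, we can decrease $w$ until the deformed layer lies inside all the photon orbits of Kerr. Those orbits, and all geodesics that avoid the layer, are then unchanged. Bounds on $\Delta$ obtained from photon orbits or stellar orbits [25] thus constrain a particular choice of metric. They do not follow from (1.1) alone.

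### Case II: running exponent

Let $\Delta(r)$ be smooth, and evaluate it at the areal radius $r_A=\sqrt{A/4\pi}$. Then
$$
4S'(A)=A^{\Delta/2}\Big[1+\frac\Delta2+\frac{r_A\,\Delta'(r_A)}4\ln A\Big].
$$
Theorem 2 applies whenever the bracket is positive. For black holes with the Kerr relation $A(M,J)$, this condition is also necessary, since the first law requires $4S'(A)=T_K/T>0$. The running enters the metric through (4.3), and nothing has to be fitted to another model.

## 5 Conclusions

We have shown that the first law is necessary and sufficient for a recognizable black hole family to come from a local covariant action with a given Wald entropy. In particular, every Barrow entropy that increases with the area is realized by exact, asymptotically flat, rotating solutions of a purely metric theory. The same holds for any other smooth increasing function of the area. This achieves the aim of [6] without a perturbative expansion, and extends the reconstruction of actions in [11,12] to rotating black holes.

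Theorem 1 also answers the question raised in [10] for this class of families. Once the area is given as a function of $M$ and $J$, the entropy fixes $T$ and $\Omega$. The existence of an action imposes no further condition on the geometry.

The result is an existence theorem, and it has limits. The Lagrangian (3.10) is non-polynomial and not unique, and its equations are of higher order. Unlike the static theories of [11,12], it comes with no Birkhoff theorem. We have not studied ghosts, well-posedness or stability. Nor have we treated extremal horizons, the deep interior or tidally distorted black holes. It would be interesting to know whether the freedom in $L$, for example the addition of terms quadratic in $f_*g-g_\lambda$, can be used to obtain healthy perturbations.
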